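# A short proof of the plectic weight theorem for Hilbert modular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that the eigenvalues of the partial Frobenius maps define a plectic weight filtration on the cohomology of a Hilbert modular variety. We give a short proof in which these maps act only on the open variety. It yields an explicit formula for the filtration, which shows that the filtration is independent of the prime. Separately, we give a short proof of Wu's theorem that partial Frobenius extends to compactifications of PEL Shimura varieties.

## 1. Introduction

**Known results.** Nekovář and Scholl predicted a $\mathbb Z^d$-indexed weight filtration on the cohomology of a Hilbert modular variety of dimension $d$ [NS1], and constructed one by hand [NS2]. Wu [Wu, Theorem 1.3] proved that the $d$ partial Frobenius maps at a split prime $p$ define such a filtration. He left open whether it depends on $p$. I know of no other proof of his theorem.

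Wu first extends partial Frobenius to the toroidal and minimal compactifications. He then lets it act on a spectral sequence built from Morel's weight truncations, compares this with a spectral sequence of mixed Hodge modules, and computes the boundary terms by the theorems of Pink and Burgos–Wildeshaus. For cusp forms he uses Nekovář's congruence relation [Ne] and the Ramanujan bound [Bl].

More general congruence relations have since appeared in [Lee] and [DHKZ]. Diamond [Di1] treats partial Frobenius on compactified Hilbert modular varieties.

**What is new.** We replace all of Wu's boundary machinery by one observation.

> On the Eisenstein quotient of the cohomology, the congruence relation forces each partial Frobenius eigenvalue to have absolute value $1$ or $p$. The product of the $d$ eigenvalues is an eigenvalue of the full Frobenius, and has absolute value $p^d$. So each has absolute value $p$.

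The proof uses no perverse sheaves, no intersection cohomology and no extension of partial Frobenius to a compactification. It works at every split prime not dividing the level, and it settles independence of $p$.

The three lemmas in §3 are essentially known, and we prove them all. Chern classes and cusp forms are treated as in [Wu]. Section 5, which the main proof does not use, reproves Wu's extension theorems. The new point there is that one identity of line bundles gives the extension to the minimal compactification.

## 2. Setting and statement

Let $F$ be a totally real field of degree $d$, with integers $\mathcal O$ and finite adeles $\mathbb A$. Let $K\subset \mathrm{GL}_2(\widehat{\mathcal O})$ be the principal congruence subgroup of level $n\ge3$. Let $p\nmid n$ split completely in $F$, put $k=\overline{\mathbb F}_p$, and let $\ell\ne p$ be prime. The theorem for other levels maximal at $p$ follows by taking invariants.

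Fix isomorphisms $\overline{\mathbb Q}_p\cong\mathbb C\cong\overline{\mathbb Q}_\ell$. The first matches the primes $\mathfrak p_1,\dots,\mathfrak p_d$ above $p$ with the real embeddings $\tau_1,\dots,\tau_d$.

### The variety and its operators

We recall the standard model ([Ra]; see also [Di2, §2]). Let $\widetilde M/\mathbb Z_p$ classify Hilbert–Blumenthal abelian schemes $A$ with a prime-to-$p$ quasi-polarization and a level $n$ structure. The Hilbert modular variety $M$ is its quotient by the totally positive units of $\mathcal O_{(p)}$, which rescale the polarization. We have
$$M(\mathbb C)=\mathrm{GL}_2(F)^+\backslash\bigl(\mathfrak H^d\times \mathrm{GL}_2(\mathbb A)/K\bigr),$$
where $(z,g)$ corresponds to a complex torus with lattice $F^2\cap g\widehat{\mathcal O}^2$.

Each component of $\widetilde M$ is a finite étale Galois cover of a component of $M$. It is also the complement of a relative normal crossings divisor in a smooth proper $\mathbb Z_p$-scheme.

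The quotient of $A$ by a finite flat subgroup of $A[\mathfrak p_i]$ inherits a level structure and a polarization up to rescaling, so it is again a point of $M$. In characteristic $p$, put
$$A^{(i)}=A/(\ker\mathrm{Fr}_A)[\mathfrak p_i].$$
The *partial Frobenius* $F_i\colon M_k\to M_k$ is $A\mapsto A^{(i)}$. These maps commute, and their product is the Frobenius, because $\ker\mathrm{Fr}_A$ is the product of its $\mathfrak p_i$-parts. They also commute with the automorphisms $A\mapsto A/A[\mathfrak p_j]$ of $M$, which have finite order.

Put $H=H^*(M(\mathbb C),\mathbb C)$. Let $S_i$ be pullback by $A\mapsto A/A[\mathfrak p_i]$. Let $T_i$ be the Hecke operator that sums over the quotients of $A$ by the subgroups of order $p$ in $A[\mathfrak p_i]$. If $\varpi$ is a uniformizer of $F_{\mathfrak p_i}$, then $S_i$ is right translation by $\varpi^{-1}$, and $T_i$ is the sum of the right translations by
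$$\begin{pmatrix}\varpi^{-1}&0\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&u\varpi^{-1}\\0&\varpi^{-1}\end{pmatrix}\quad(0\le u<p).\tag{1}$$

The *Hecke roots at $\mathfrak p_i$* of a finite-dimensional Hecke module are the roots of $x^2-tx+ps$, as $(t,s)$ runs over the joint eigenvalues of $(T_i,S_i)$.

### Three quoted results

None of these results involves partial Frobenius.

**(A) Comparison and ordinary weights** ([SGA4½, Th. finitude, Appendice], [De]). *Specialization identifies $H$ with $H^*(M_k,\overline{\mathbb Q}_\ell)$. Frobenius preserves Deligne's weight filtration, and its eigenvalues in weight $m$ have absolute value $p^{m/2}$.*

This holds for any complement of a relative normal crossings divisor in a smooth proper $\mathbb Z_p$-scheme, and passes to finite quotients. We obtain commuting operators $\Phi_i=F_i^*$ on $H$. They are invertible, since their product is Frobenius.

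To state the next result, let $B\subset \mathrm{GL}_2$ be the upper triangular subgroup and put
$$\partial=B(F)^+\backslash\bigl(\mathfrak H^d\times \mathrm{GL}_2(\mathbb A)/K\bigr).$$
This space is homotopy equivalent to the union of punctured neighbourhoods of the cusps. The restriction $H\to H^*(\partial)$ is Hecke equivariant.

Let $\eta_j\in H^2$ be the class of $dx_j\wedge dy_j/y_j^2$. For $I\subsetneq\{1,\dots,d\}$, put
$$U_I=H^0\cdot\prod_{j\in I}\eta_j.$$
Let $C\subset H^d$ be the cuspidal cohomology. We have $C=\bigoplus_{J\subset\{1,\dots,d\}}C_J$, where $C_J$ consists of the harmonic cusp forms of type $\bigwedge_{j\in J}dz_j\wedge\bigwedge_{j\notin J}d\bar z_j$.

**(B) Harder's description** ([Ha], [Fr, Ch. III]; summarized in [DS, §1]). *The sum $P=C\oplus\bigoplus_I U_I$ is a direct sum of Hecke modules. In degrees $<d$ it is all of $H$. In degrees $\ge d$ it is the kernel of restriction to $\partial$. The Hecke module $C$ comes from holomorphic cusp forms of parallel weight two.*

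Thus the *Eisenstein quotient* $Q=H/P$ embeds in $H^{\ge d}(\partial)$.

**(C) The Ramanujan bound** [Bl]. *The Hecke roots of $C$ at each $\mathfrak p_i$ have absolute value $p^{1/2}$.*

### The theorem

A *plectic Hodge structure of weight* $\mathbf a\in\mathbb Z^d$ is a complex vector space with a real structure and a decomposition $\bigoplus_{\mathbf r+\mathbf s=\mathbf a}V^{\mathbf r,\mathbf s}$ such that $\overline{V^{\mathbf r,\mathbf s}}=V^{\mathbf s,\mathbf r}$.

For $\mathbf w\in\mathbb R^d$, let $H_{\mathbf w}$ be the sum of the joint generalized eigenspaces of $(\Phi_1,\dots,\Phi_d)$ whose eigenvalues satisfy $|\beta_i|=p^{w_i/2}$ for all $i$. Order vectors coordinatewise. Following Wu, define for $\mathbf a\in\mathbb Z^d$
$$W_{\mathbf a}=\bigoplus_{\mathbf w\le\mathbf a}H_{\mathbf w},\qquad \mathrm{Gr}^W_{\mathbf a}=W_{\mathbf a}\Big/\sum_{\mathbf b\le\mathbf a,\ \mathbf b\ne\mathbf a}W_{\mathbf b}.$$
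Write $\mathbf e_I$ for the indicator vector of $I$, and put $\mathbf 1=(1,\dots,1)$ and $\mathbf 2=(2,\dots,2)$.

**Theorem 1.** *The filtration $W$ is plectic: each $\mathrm{Gr}^W_{\mathbf a}$ has a natural plectic Hodge structure of weight $\mathbf a$. The graded pieces are canonically as follows, and all others vanish.*

| $\mathbf a$ | $\mathrm{Gr}^W_{\mathbf a}$ | plectic Hodge type |
|---|---|---|
| $2\mathbf e_I$, for $I\subsetneq\{1,\dots,d\}$ | $U_I$ | $(\mathbf e_I,\mathbf e_I)$ |
| $\mathbf 1$ | $C$ | $(\mathbf e_J,\mathbf 1-\mathbf e_J)$ on $C_J$ |
| $\mathbf 2$ | $Q$ | $(\mathbf 1,\mathbf 1)$ |

*Moreover $W_{\mathbf a}=H$ if $\mathbf a\ge\mathbf 2$. Otherwise*
$$W_{\mathbf a}=\bigoplus_{2\mathbf e_I\le\mathbf a}U_I\ \oplus\ \begin{cases}C&\text{if }\mathbf a\ge\mathbf 1,\\0&\text{if not.}\end{cases}\tag{2}$$
*In particular $W$, indexed by the real places of $F$, is defined over $\mathbb R$. It is independent of $p$, of $\ell$ and of the chosen field isomorphisms.*

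The first assertion is Wu's theorem, and the plectic Hodge structures are the same as his.

## 3. Three lemmas

### Cotangent bundles

Let $A$ be a semi-abelian scheme with $\mathcal O$-action over an $\mathbb F_p$-scheme. The kernel of Frobenius is finite locally free, so $A^{(i)}$ is defined as above and is semi-abelian. The cotangent bundle of $A$ along the zero section splits under $\mathcal O/p=\prod_j\mathcal O/\mathfrak p_j$. Let $\omega_j(A)$ be the determinant of its $j$-th summand.

**Lemma 1** (also used in [Wu]). *We have $\omega_i(A^{(i)})\cong\omega_i(A)^{\otimes p}$, and $\omega_j(A^{(i)})\cong\omega_j(A)$ for $j\ne i$.*

*Proof.* Suppose the kernel of an $\mathcal O$-linear isogeny is killed by some $a\notin\mathfrak p_j$. Then multiplication by $a$ factors through the isogeny, so the isogeny is an isomorphism on the $j$-th summands. Apply this to $A\to A^{(i)}$ for $j\ne i$, and to $A^{(i)}\to A/\ker\mathrm{Fr}_A$ for $j=i$. The last scheme is the pullback of $A$ by absolute Frobenius, and this pullback raises line bundles to the $p$-th power. ∎

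### The congruence relation

The next relation is due to Nekovář [Ne, Appendix]. We need it on all of $H$, and prove it by the method of Eichler and Shimura.

**Lemma 2.** *On $H$ we have $T_i=\Phi_i+pS_i\Phi_i^{-1}$.*

*Proof.* Write $\mathfrak p=\mathfrak p_i$. Let $M_0$ classify points $A$ of $M$ together with a finite locally free subgroup $E\subset A[\mathfrak p]$ of order $p$. (Form this scheme over $\widetilde M$ and descend.) Put $\pi_1(A,E)=A$ and $\pi_2(A,E)=A/E$.

Since $F_{\mathfrak p}=\mathbb Q_p$, the group $A[\mathfrak p^\infty]$ has height two and dimension one. By Serre–Tate theory, over the completed strict local ring of $M$ at a closed point of characteristic $p$, it is the $p$-divisible group of an elliptic curve. So $\pi_1$ is finite flat of degree $p+1$, as it is for elliptic curves [KM, Ch. 6].

A finite flat morphism has a trace map on étale sheaves. It commutes with base change, and on stalks it is the sum over the fibre weighted by lengths [SGA4, XVII, 6.2.3]. The operator $\mathrm{tr}_{\pi_1}\circ\pi_2^*$ therefore commutes with specialization. On the complex fibre it is $T_i$, so we may compute $T_i$ on $M_k$.

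Define $a,b\colon M_k\to M_{0,k}$ by
$$a(A)=\bigl(A^{(i)},\,(\ker\mathrm{Fr}_{A^{(i)}})[\mathfrak p]\bigr),\qquad b(A)=\bigl(A^{(i)},\,A[\mathfrak p]/(\ker\mathrm{Fr}_A)[\mathfrak p]\bigr).$$
For every $A\in M(k)$, the fibre of $\pi_1$ over $A^{(i)}$ is the cycle $[a(A)]+p[b(A)]$. There are two cases.

- If $A[\mathfrak p^\infty]$ is supersingular, the fibre has a single point, of length $p+1$.
- If it is ordinary, the fibre has two points, $a(A)=\mu_p$ and $b(A)=\mathbb Z/p$. The first is reduced, since any infinitesimal deformation of that subgroup must be the identity component of $A^{(i)}[\mathfrak p]$. So the second has length $p$.

After base change along $F_i$, the cover $\pi_1$ thus has sections $a$ and $b$, and its trace is $a^*+pb^*$, as one checks on stalks. Hence
$$\Phi_iT_i=(\pi_2a)^*+p(\pi_2b)^*=\Phi_i^2+pS_i,$$
because $\pi_2a=F_i^2$ and $\pi_2b(A)=A/A[\mathfrak p]$. ∎

### The Eisenstein quotient

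The next lemma concerns only the complex manifold. Both parts are classical; see [Ha] and [Fr, Ch. III].

**Lemma 3.**

(a) *The Hecke roots of $Q$ at each $\mathfrak p_i$ have absolute value $1$ or $p$.*

(b) *The mixed Hodge structure on $Q$ is pure of type $(d,d)$.*

*Proof.* A component of $\partial$ is the quotient of $\mathfrak H^d$ by a group of maps $z\mapsto uz+v$. The multipliers $u$ form a subgroup $\Delta$ of finite index in the totally positive units, and the translations form a lattice $L$. The component fibres over $\Delta\backslash\mathbb R_{>0}^d\cong (S^1)^{d-1}\times\mathbb R$, with fibre $\mathbb R^d/L$.

The group $\Delta$ acts on the fibre class $\bigwedge_{j\in I}dx_j$ by the character $\prod_{j\in I}\tau_j$. By Dirichlet's unit theorem, this character is trivial only if $I$ is empty or everything. A nontrivial character of $\Delta\cong\mathbb Z^{d-1}$ has no cohomology. By the Leray spectral sequence, the cohomology of the component in degrees $\ge d$ therefore has the basis
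$$dz\wedge\bigwedge_{j\in J}\frac{dy_j}{y_j},\qquad J\subset\{1,\dots,d-1\},\qquad dz=dz_1\wedge\dots\wedge dz_d.\tag{3}$$

(a) An element $b\in B(F)^+$ with diagonal entries $b_1,b_2$ multiplies each form (3) by $\mathrm{Nm}(b_1/b_2)$. So the Hecke module $H^{\ge d}(\partial)$ is a sum of copies of the finite-dimensional space
$$\mathcal I=\{f\colon \mathrm{GL}_2(\mathbb A)/K\to\mathbb C\ :\ f(bg)=\mathrm{Nm}(b_1/b_2)^{-1}f(g)\text{ for all }b\in B(F)^+\}.$$
Since $F$ is dense in $\mathbb A$, these functions are left invariant under all upper unipotent adelic matrices. Hence $x\in\mathbb A^\times$ acts on $\mathcal I$ by
$$(x\cdot f)(g)=|x|^{-1}f(\mathrm{diag}(x,1)g).$$
This action is trivial on the totally positive elements of $F^\times$ and on an open subgroup, so it factors through a finite group. Consequently the operator
$$Df(g)=f(\mathrm{diag}(\varpi^{-1},1)g)$$
is $p$ times an operator of finite order. It commutes with $S_i$.

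To evaluate $T_if(g)$ we may assume that $g$ is upper triangular at $\mathfrak p_i$, by the Iwasawa decomposition. Then $g$ commutes with the matrices (1) up to upper unipotent factors on the left. This gives $T_i=D+pS_iD^{-1}$. So the Hecke roots are eigenvalues of $D$ or of $pS_iD^{-1}$, and have absolute value $p$ or $1$.

(b) The cohomology of the links of the cusps, which is $H^*(\partial)$, has a mixed Hodge structure computed by the logarithmic de Rham complex. Restriction and cup product are morphisms of mixed Hodge structures [DH].

In toroidal coordinates at a cusp, $dz$ is a constant multiple of $\bigwedge_j dq_j/q_j$. Its class thus lies in the step $\mathrm{Fil}^d$ of the Hodge filtration, and so do all the classes (3). By strictness, $\mathrm{Fil}^dQ=Q$. Also $\mathrm{Fil}^{d+1}Q=0$, since $M(\mathbb C)$ has dimension $d$. Thus $h^{r,s}(Q)\ne0$ forces $r=d$, and Hodge symmetry forces $s=d$. ∎

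## 4. Proof of Theorem 1

By Lemma 2, all the operators $\Phi_i$, $S_i$ and $T_i$ commute. The lemma also shows:

$(*)$ *On any subquotient of $H$ stable under these operators, every eigenvalue of $\Phi_i$ is a Hecke root at $\mathfrak p_i$.*

**Step 1: Chern classes.** Pullback to $\widetilde M$ is injective on cohomology, and takes $\eta_j$ to a fixed nonzero multiple of $c_1(\omega_j(A))$. These line bundles are defined over $\mathbb Z_p$, so their Chern classes are compatible with specialization. By Lemma 1,
$$\Phi_i\eta_i=p\eta_i,\qquad \Phi_i\eta_j=\eta_j\quad(j\ne i).$$
On $H^0$ the operator $\Phi_i$ has finite order, since $F_i$ permutes the components. So $U_I$ is stable under every $\Phi_i$, and $U_I\subset H_{2\mathbf e_I}$.

**Step 2: cusp forms.** The Hecke roots of $U_I$ have absolute value $1$ or $p$, by Step 1 and Lemma 2. The same holds for $Q$, by Lemma 3(a), and hence for $H/C$. By (C), the Hecke roots of $C$ have absolute value $p^{1/2}$.

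So $(T_1,S_1)$ has no joint eigenvalue common to $C$ and $H/C$. Therefore $C$ is a sum of joint generalized eigenspaces of $(T_1,S_1)$ on $H$, and is stable under every $\Phi_i$. Now $(*)$ and (C) give $C\subset H_{\mathbf 1}$.

**Step 3: the Eisenstein quotient.** By Steps 1 and 2, the $\Phi_i$ preserve $P$ and so act on $Q$. Let $(\beta_1,\dots,\beta_d)$ be a joint eigenvalue on $Q$. By $(*)$ and Lemma 3(a),
$$|\beta_i|\le p\quad\text{for all }i.$$
The product $\beta_1\cdots\beta_d$ is an eigenvalue of Frobenius on $Q$. By Lemma 3(b) and (A),
$$|\beta_1\cdots\beta_d|=p^d.$$
Hence $|\beta_i|=p$ for all $i$.

**Conclusion.** The vectors $2\mathbf e_I$ (for proper subsets $I$), $\mathbf 1$ and $\mathbf 2$ are distinct. So $H_{2\mathbf e_I}=U_I$ and $H_{\mathbf 1}=C$, the projection $H_{\mathbf 2}\to Q$ is an isomorphism, and every other $H_{\mathbf w}$ is zero. All these vectors are $\le\mathbf 2$. This gives formula (2) and the graded pieces in the table.

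The plectic types in the table record the degrees in each $dz_j$ and $d\bar z_j$ of the forms representing $U_I$ and $C_J$. On $Q$ we have the plectic Tate type $(\mathbf 1,\mathbf 1)$, which refines its Hodge type $(d,d)$. Complex conjugation preserves $U_I$ and $P$, and exchanges $C_J$ with $C_{J^c}$. So these are plectic Hodge structures, and in each row the weight is $\mathbf a$.

Finally, the right side of (2) is stable under conjugation and involves none of the auxiliary choices. ∎

**Remark.** The input (C), which Wu also uses, cannot be weakened. By Lemma 2, the inclusion $C\subset H_{\mathbf 1}$ implies (C).

## 5. Complement: extension to compactifications

Wu's auxiliary results [Wu, Theorem 1.1 and Corollary 1.2] concern general PEL varieties. We reprove them from Lemma 1 and the standard properties of the compactifications.

Take a PEL datum of type A or C, and let $F$ now be the subfield of the centre fixed by the involution. Assume that $\mathcal O$ lies in the given order. Let $p$ be a good prime, split in the centre, and take principal level $n\ge3$ prime to $p$. As in [Wu], let $N$ be the special fibre of a finite union of PEL moduli schemes on which the maps $F_i\colon A\mapsto A^{(i)}$ are defined.

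Endomorphisms and level structure are transported by $\pi\colon A\to A^{(i)}$. The prime-to-$p$ polarizations satisfy
$$\pi^\vee\lambda'\pi=\xi\lambda,\tag{4}$$
where $\xi\in F$ is totally positive and generates $\mathfrak p_i\mathcal O_{(p)}$. It may depend on the component.

Let $R$ be a complete discrete valuation ring with algebraically closed residue field. A point $A\in N(\mathrm{Frac}\,R)$ has semi-abelian reduction, which gives the following data, functorial for isogenies [FC, Chs. II–III]:

- the abelian part $A^{\mathrm{ab}}$ of the reduction;
- the character groups $X$ and $Y$ of the toric parts for $A$ and $A^\vee$;
- the monodromy pairing $Y\times X\to\mathbb Z$;
- a filtration of $A[n]$ with graded pieces $\mathrm{Hom}(X,\mu_n)$, $A^{\mathrm{ab}}[n]$ and $Y/nY$.

The polarization induces $\phi\colon Y\to X$. The *cusp label* of $A$ consists of $(X,Y,\phi)$ and the level data given by this filtration.

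We use three facts from [La1, Theorems 6.4.1.1 and 7.2.4.1, Proposition 7.2.4.3]. For projective cone decompositions that are not smooth, see [La2, Theorem 6.1].

**(L1)** $N^{\min}$ is normal and projective. The universal abelian scheme extends to a semi-abelian scheme $A$ on $N^{\mathrm{tor}}_\Sigma$. Its Hodge bundle $\omega(A)=\bigotimes_j\omega_j(A)$ is the pullback of an ample line bundle $\omega$ on $N^{\min}$.

**(L2)** A point $A\in N(\mathrm{Frac}\,R)$ specializes in $N^{\min}$ to the point $A^{\mathrm{ab}}$ of the stratum indexed by its cusp label.

**(L3)** Let $S$ be an irreducible normal noetherian scheme. Suppose it carries a semi-abelian scheme whose restriction to a dense open subset is given by a map to $N$. This map extends to $S\to N^{\mathrm{tor}}_\Sigma$ if and only if, for each geometric point $s$, the monodromy pairings of all dominant maps $\mathrm{Spec}\,R\to S$ centred at $s$ lie in one closed cone of $\Sigma$.

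**Theorem 2** (Wu).

(a) *$F_i$ extends to a finite endomorphism of $N^{\min}$.*

(b) *The extension maps the stratum with label $(X,Y,\phi)$ to the stratum with label $(\mathfrak p_iX,Y,\xi\phi)$, with level data transported by $\pi$. On strata it is again the partial Frobenius.*

(c) *Suppose that restricting pairings from $Y\times X$ to $Y\times\mathfrak p_iX$ carries each cone of $\Sigma$ into a cone of $\Sigma'$. Then $F_i$ extends to $N^{\mathrm{tor}}_\Sigma\to N^{\mathrm{tor}}_{\Sigma'}$.*

Wu takes $\Sigma'$ to be the image of $\Sigma$.

*Proof.* (a) Choose a projective toroidal compactification $N^{\mathrm{tor}}$. Let $Z$ be the normalization of the closure of the image of
$$(\mathrm{id},F_1,\dots,F_d)\colon N\to(N^{\mathrm{tor}})^{d+1}.$$
The projections give semi-abelian schemes $A_0,\dots,A_d$ on $Z$, and maps $r_0,\dots,r_d\colon Z\to N^{\min}$. The isomorphism $A_i\cong A_0^{(i)}$ over $N$ extends to the normal scheme $Z$ [FC, I.2.7]. So Lemma 1 gives $\omega(A_i)\cong\omega(A_0)\otimes\omega_i(A_0)^{\otimes(p-1)}$. Multiplying over $i$, we obtain
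$$r_1^*\omega\otimes\dots\otimes r_d^*\omega\ \cong\ r_0^*\omega^{\otimes(d+p-1)}.\tag{5}$$

On a curve contracted by $r_0$, the right side of (5) has degree zero. Each factor on the left has nonnegative degree, so each has degree zero. Since $\omega$ is ample, every $r_i$ contracts the curve.

The map $r_0$ is projective and birational with normal target. So its fibres are connected and $r_{0*}\mathcal O_Z=\mathcal O_{N^{\min}}$. Each $r_i$ is constant on these fibres, and hence factors through $r_0$. This extends $F_i$. By density, the extensions commute and their product is Frobenius, so they are finite.

(b) Let $A\in N(\mathrm{Frac}\,R)$, and mark the data of $A^{(i)}$ with primes. Let $\mathbb T$ be the toric part of the reduction of $A$. Taking $(\ker\mathrm{Fr})[\mathfrak p_i]$ is exact on the extension of $A^{\mathrm{ab}}$ by $\mathbb T$, because Frobenius on $\mathbb T$ is faithfully flat. So the reduction of $A^{(i)}$ has abelian part $(A^{\mathrm{ab}})^{(i)}$ and toric part $\mathbb T/\mathbb T[\mathfrak p_i]$. In particular $X'=\mathfrak p_iX$.

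The induced map $\pi_Y\colon Y\to Y'$ is an isomorphism away from $p$, and (4) gives $\phi'\pi_Y=\xi\phi$. At $p$, the maps $\phi$, $\phi'$ and $\xi\colon X\to\mathfrak p_iX$ are isomorphisms. So $\pi_Y$ identifies $Y'$ with $Y$, and $\phi'$ with $\xi\phi$.

By functoriality, (4) holds on the abelian parts, and $\pi$ identifies the filtered groups $A[n]$ and $A^{(i)}[n]$. Every closed point of $N^{\min}$ is a specialization of some such $A$, so (L2) proves (b).

(c) By functoriality and the proof of (b), the monodromy pairing of $A^{(i)}$ is the restriction of that of $A$ to $Y\times\mathfrak p_iX$. Work étale locally on $N^{\mathrm{tor}}_\Sigma$. By the "only if" part of (L3), the pairings of $A$ centred at a given point lie in one closed cone of $\Sigma$. So those of $A^{(i)}$ lie in one closed cone of $\Sigma'$. The "if" part gives the extension locally. The local extensions are unique, so they glue. ∎
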